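\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\SLE}{\textnormal{SLE}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{\bf A Short Proof of the Uniqueness of Global Multiple SLEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A global multiple SLE is a random family of disjoint simple curves, each of which is a chordal SLE when the others are given. Beffara, Peltola, and Wu proved that for $\kappa\in(0,4]$ there is exactly one such law for each link pattern. We give a short proof of their theorem. Uniqueness follows by induction on the number of curves from one qualitative fact: SLE in a subdomain is absolutely continuous with respect to SLE in the whole domain. No coupling estimates and no Markov chain theory are needed.
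\end{abstract}

\tableofcontents

\section{Introduction}

The chordal Schramm-Loewner evolution $\SLE_\kappa$ was introduced by O.~Schramm~\cite{Sch00} to describe one interface of a critical planar lattice model. When several interfaces are present, freezing all but one of them leaves a model with a single interface in a smaller domain. In the scaling limit, each curve should therefore be a chordal $\SLE_\kappa$ given the others. V.~Beffara, E.~Peltola, and H.~Wu~\cite{BPW21} proved that this property determines the joint law, and used it to identify the limit of multiple Ising interfaces. The purpose of this article is to give a simpler proof of their characterization.

\subsection{The Characterization Theorem}

A \emph{polygon} $(\Omega;x_1,\ldots,x_{2N})$ consists of a simply connected domain $\Omega\subsetneq\C$ and $2N$ distinct boundary points (prime ends), listed counterclockwise and lying on locally connected parts of the boundary. A \emph{link pattern} is a non-crossing partition $\alpha=\{\{a_1,b_1\},\ldots,\{a_N,b_N\}\}$ of $\{1,\ldots,2N\}$ into pairs, and $\LP_N$ is the set of link patterns. The links are numbered and oriented, from $a_j$ to $b_j$, in an arbitrary fixed way.

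Write $X(\Omega;x,y)$ for the set of \emph{crosscuts} from $x$ to $y$, that is, simple curves, up to reparameterization, which lie in $\Omega$ apart from their endpoints $x,y\in\partial\Omega$. Write $X^\alpha(\Omega)$ for the set of families $(\eta_1,\ldots,\eta_N)$ of pairwise disjoint crosscuts $\eta_j\in X(\Omega;x_{a_j},x_{b_j})$. For such a family, $D_j$ denotes the component of $\Omega\setminus\bigcup_{i\neq j}\eta_i$ that has $x_{a_j}$ and $x_{b_j}$ on its boundary.

\begin{definition}\label{def:global}
A probability measure on $X^\alpha(\Omega)$ is a \emph{global $N$-$\SLE_\kappa$ associated to $\alpha$} if, for every $j$, conditionally on $(\eta_i)_{i\neq j}$, the curve $\eta_j$ is a chordal $\SLE_\kappa$ in $D_j$ from $x_{a_j}$ to $x_{b_j}$.
\end{definition}

\begin{theorem}\label{thm:main}
\textnormal{\cite[Theorem~1.2]{BPW21}}
For every $\kappa\in(0,4]$, every $N\ge1$, every polygon $(\Omega;x_1,\ldots,x_{2N})$, and every $\alpha\in\LP_N$, there is exactly one global $N$-$\SLE_\kappa$ associated to $\alpha$.
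\end{theorem}

Existence goes back to M.~Kozdron and G.~Lawler~\cite{KL07,Law09}; see also~\cite{PW19}. We prove it in Section~\ref{subsec:existence} by their method, and claim no novelty for that part.

Uniqueness for two curves is due to J.~Miller and S.~Sheffield~\cite[Theorem~4.1]{MS16}; see also~\cite[Appendix~A]{MSW20}. For general $N$, the proof in~\cite{BPW21} runs a Markov chain on two of the curves and couples two copies of it with a probability that is bounded below uniformly in the initial states. The uniform bounds rely on the loop-soup construction of SLE, on boundary perturbation for multiple SLEs, and on estimates for partition functions.

The shortest earlier proof that we know is by D.~Zhan~\cite[Section~4]{Zha24}, and it covers all $\kappa\in(0,8)$. He shows that the chain which resamples one curve at a time is irreducible, by steering the curves in $3N$ steps through two systems of disjoint tubes. As in P.~Yu's work~\cite{Yu23}, uniqueness then comes from the theory of irreducible chains on general state spaces~\cite{MT09}. For $\kappa\in(8/3,8)$, the theorem is also obtained in~\cite{AMY25}, as part of a study of conformal loop ensembles.

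\subsection{One Curve Against All the Others}

Take a curve $\eta_1$ that joins two consecutive marked points, and regard the other $N-1$ curves as a single random variable. Their law given $\eta_1$ is determined by induction, and the law of $\eta_1$ given them is prescribed by the definition. Any two positions of the other curves leave free a common thin strip along the boundary arc between the endpoints of $\eta_1$. Hence, the two corresponding laws of $\eta_1$ are not mutually singular. A Hahn decomposition shows that this already determines the joint law.

Induction by conditioning on a curve with consecutive endpoints comes from~\cite{BPW21}, and the idea that non-singularity suffices for two curves is in~\cite{MS16,MSW20}. What we add is the splitting into one boundary curve and all the others. It makes non-singularity hold after a single resampling of a single curve, for every $N$. The uniform estimates, the steering of the curves, and the ergodic theory then all become unnecessary. The argument gives no rate of mixing, unlike that of~\cite{BPW21}, and we do not consider $\kappa>4$.

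\section{Preliminaries}

We fix conventions in Section~\ref{subsec:conventions}. In Section~\ref{subsec:perturbation}, we state the classical formula for one SLE curve on which the proof rests.

\subsection{Crosscuts and Chordal SLE}\label{subsec:conventions}

Fix $\kappa\in(0,4]$. The law of chordal $\SLE_\kappa$ in $\Omega$ from $x$ to $y$ is denoted by $\PP(\Omega;x,y)$. It is conformally invariant and is carried by $X(\Omega;x,y)$, see~\cite{Sch00,RS05}. Thus, a conformal map onto the unit disc preserves Definition~\ref{def:global}, and \emph{from now on, all domains are bounded Jordan domains}.

A Jordan domain $U\subset\Omega$ is a \emph{Dobrushin subdomain} of $(\Omega;x,y)$ if it coincides with $\Omega$ in neighborhoods of $x$ and $y$. For a crosscut $\gamma$, the notation $\gamma\subset U$ disregards the endpoints.

A crosscut splits $\Omega$ into two Jordan domains, each bounded by the crosscut and one boundary arc. Let $\eta_i\in X(\Omega;x_{a_i},x_{b_i})$, $i\in I$, be pairwise disjoint, and let $j\notin I$. Since $\alpha$ is non-crossing, removing these curves one at a time shows that $x_{a_j}$ and $x_{b_j}$ lie on the boundary of the same component of $\Omega\setminus\bigcup_{i\in I}\eta_i$, and that this component is a Dobrushin subdomain of $(\Omega;x_{a_j},x_{b_j})$.

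Curves carry the uniform distance modulo reparameterization. Our spaces of crosscuts are Borel subsets of Polish spaces, so regular conditional laws exist and are almost everywhere unique.

\subsection{Brownian Loops and Boundary Perturbation}\label{subsec:perturbation}

Let $\mu_\Omega$ be the Brownian loop measure in $\Omega$~\cite{LW04}. It is a $\sigma$-finite measure on loops contained in $\Omega$. As $\Omega$ is bounded, the loops of diameter at least $\eps$ have finite mass for each $\eps>0$. Write $\mu_\Omega(V,V')$ for the mass of the loops that meet both $V$ and $V'$, and set $c=(3\kappa-8)(6-\kappa)/(2\kappa)$.

\begin{lemma}\label{lem:perturbation}
\textnormal{(\cite[Section~5]{LSW03}; \cite[Proposition~3.1]{KL07} and the remark following it.)}
If $U$ is a Dobrushin subdomain of $(\Omega;x,y)$, then there is a number $z=z(\Omega,U;x,y)\in(0,1]$ such that
\begin{equation}\label{eq:perturbation}
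\one_{\{\gamma\subset U\}}\exp\Big(\frac c2\,\mu_\Omega(\gamma,\Omega\setminus U)\Big)\,\PP(\Omega;x,y)(\ud\gamma)
= z\;\PP(U;x,y)(\ud\gamma).
\end{equation}
In particular,
\begin{equation}\label{eq:ac}
\PP(U;x,y)\ll\PP(\Omega;x,y).
\end{equation}
\end{lemma}

The number $z$ is a power of a ratio of boundary Poisson kernels. We never use its value, nor that of the coefficient $c/2$, which depends on the normalization of $\mu_\Omega$. Existence will follow from~\eqref{eq:perturbation}, and uniqueness from~\eqref{eq:ac}.

\section{Existence and Uniqueness of Global Multiple SLEs}

We construct the measure in Section~\ref{subsec:existence}. Section~\ref{subsec:pair} contains an elementary lemma on pairs of random variables, from which we deduce uniqueness in Section~\ref{subsec:general}.

\subsection{Construction}\label{subsec:existence}

Put $\PP_j=\PP(\Omega;x_{a_j},x_{b_j})$, and let $\E$ be the expectation under $\PP_1\otimes\cdots\otimes\PP_N$. For $J\subset\{1,\ldots,N\}$, let $n_J(\ell)$ be the number of curves $\eta_i$, $i\in J$, that a loop $\ell$ meets. If these curves are pairwise disjoint, set
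\[
R_J=\exp\Big(\frac c2\int\big(n_J(\ell)-1\big)^+\,\mu_\Omega(\ud\ell)\Big),
\]
and otherwise set $R_J=0$. The integral is finite, because a loop that meets two disjoint curves has diameter at least the distance between them. It is measurable in the curves by Fubini's theorem. Abbreviate $R=R_{\{1,\ldots,N\}}$.

\begin{proposition}\label{prop:existence}
We have $0<\E[R]\le1$, and the measure with density $R/\E[R]$ with respect to $\PP_1\otimes\cdots\otimes\PP_N$ is a global $N$-$\SLE_\kappa$ associated to $\alpha$.
\end{proposition}

\begin{proof}
Let $j\notin I$ and $J=I\cup\{j\}$. Fix pairwise disjoint curves $\eta_i$, $i\in I$, and let $D$ be the component of their complement in $\Omega$ with $x_{a_j}$ and $x_{b_j}$ on its boundary. The curve $\eta_j$ avoids the fixed curves exactly when $\eta_j\subset D$. In that case, a loop that meets $\eta_j$ also meets a fixed curve exactly when it leaves $D$, so
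\[
(n_J(\ell)-1)^+=(n_I(\ell)-1)^+ +\one_{\{\ell\text{ meets both }\eta_j\text{ and }\Omega\setminus D\}}.
\]
By~\eqref{eq:perturbation}, there is $z\in(0,1]$, depending on the fixed curves, such that
\begin{equation}\label{eq:onecurve}
R_J\;\PP_j(\ud\eta_j)=z\,R_I\;\PP(D;x_{a_j},x_{b_j})(\ud\eta_j).
\end{equation}
Thus $0<\int R_J\,\ud\PP_j\le R_I$ whenever $R_I>0$, while $R_J=0$ whenever $R_I=0$. Starting from $R_\emptyset=1$ and adding one index at a time, we get $0<\E[R]\le1$. For $J=\{1,\ldots,N\}$, identity~\eqref{eq:onecurve} says that under the weighted measure, the conditional law of $\eta_j$ given the other curves is $\PP(D_j;x_{a_j},x_{b_j})$.
\end{proof}

Identity~\eqref{eq:onecurve} also confirms that $\PP(D_j;x_{a_j},x_{b_j})$ depends measurably on $(\eta_i)_{i\ne j}$, as is implicit in Definition~\ref{def:global}.

\subsection{Uniqueness for a Pair of Random Variables}\label{subsec:pair}

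The next lemma is a form of the classical fact that a Markov kernel with pairwise non-singular transition probabilities has at most one invariant law (compare~\cite{KS15}). We prove it directly.

\begin{lemma}\label{lem:pair}
Let $E$ and $F$ be measurable spaces, $K$ a probability kernel from $F$ to $E$, and $L$ a probability kernel from $E$ to $F$. Suppose that for all $v,v'\in F$, the measures $K(v,\cdot)$ and $K(v',\cdot)$ are not mutually singular. Then there is at most one law of a pair $(\xi,\zeta)\in E\times F$ under which $\xi$ given $\zeta$ has law $K(\zeta,\cdot)$ and $\zeta$ given $\xi$ has law $L(\xi,\cdot)$.
\end{lemma}

\begin{proof}
Take two such laws. Let $\tau$ be the difference of their marginals on $E$, and $\sigma=\sigma^+-\sigma^-$ the difference of their marginals on $F$. Then $\tau=\sigma K$ and $\sigma=\tau L$. Let $A\subset E$ and $B\subset F$ be the positive sets in Hahn decompositions of $\tau$ and $\sigma$. Since $0\le L(\cdot,B)\le1$,
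\[
\sigma^+(F)=\sigma(B)=\int L(u,B)\,\tau(\ud u)\;\le\;\tau(A)=\int K(v,A)\,\sigma^+(\ud v)-\int K(v,A)\,\sigma^-(\ud v).
\]
Rearranging gives
\[
\int K(v,E\setminus A)\,\sigma^+(\ud v)+\int K(v,A)\,\sigma^-(\ud v)\le0.
\]
If $\sigma\ne0$, then both $\sigma^+$ and $\sigma^-$ are non-zero, because $\sigma(F)=0$. So there are $v$ and $v'$ with $K(v,E\setminus A)=0=K(v',A)$, contrary to the hypothesis. Hence the two laws have the same marginal on $F$. This marginal and $K$ determine the joint law.
\end{proof}

\subsection{Uniqueness for Any Number of Curves}\label{subsec:general}

Let $N\ge2$. As $\alpha$ is non-crossing, a link $\{a,b\}$ that minimizes $|a-b|$ has $|a-b|=1$. Number the links so that this one is $\{a_1,b_1\}$, and let $S$ be the closed boundary arc between $x_{a_1}$ and $x_{b_1}$ that contains no other marked point. We will apply Lemma~\ref{lem:pair} to
\[
\xi=\eta_1\qquad\text{and}\qquad\zeta=(\eta_2,\ldots,\eta_N).
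\]
Accordingly, $E=X(\Omega;x_{a_1},x_{b_1})$, and $F$ is the set of pairwise disjoint families $(\eta_2,\ldots,\eta_N)$ of crosscuts with the prescribed endpoints. Each $v\in F$ determines the domain $D_1=D_1(v)$, and we set
\[
K(v,\cdot)=\PP(D_1(v);x_{a_1},x_{b_1}).
\]

\begin{lemma}\label{lem:overlap}
For all $v,v'\in F$, the measures $K(v,\cdot)$ and $K(v',\cdot)$ are not mutually singular.
\end{lemma}

\begin{proof}
We may assume that $\Omega$ is the unit disc and $S=\{e^{i\theta}: s\le\theta\le t\}$. The union of the curves in $v$ and $v'$ is compact and disjoint from $S$. For small $\eps>0$, it is therefore disjoint from the Jordan domain
\[
U=\{re^{i\theta}:\ 1-\eps<r<1,\ \ s-\eps<\theta<t+\eps\}.
\]
As $U$ is connected and coincides with $\Omega$ near $x_{a_1}$ and $x_{b_1}$, it is a Dobrushin subdomain of both $D_1(v)$ and $D_1(v')$. By~\eqref{eq:ac}, the probability measure $\PP(U;x_{a_1},x_{b_1})$ is absolutely continuous with respect to both $K(v,\cdot)$ and $K(v',\cdot)$. This would be impossible if they were mutually singular.
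\end{proof}

For $u\in E$, let $\Omega_u$ be the component of $\Omega\setminus u$ whose boundary contains the other $2N-2$ marked points. With these points it is a polygon, and the remaining links form a pattern $\beta\in\LP_{N-1}$. The following cascade property is noted in~\cite[Section~1.1]{BPW21}. We include the verification.

\begin{lemma}\label{lem:cascade}
Let $\QQ$ be a global $N$-$\SLE_\kappa$ associated to $\alpha$, and let $L$ be a regular conditional law of $\zeta$ given $\xi$ under $\QQ$. Then for $\QQ$-almost every value $u$ of $\xi$, the measure $L(u,\cdot)$ is a global $(N-1)$-$\SLE_\kappa$ in $\Omega_u$ associated to $\beta$.
\end{lemma}

\begin{proof}
Let $T_j$ be the kernel on $X^\alpha(\Omega)$ that replaces $\eta_j$ by a sample of $\PP(D_j;x_{a_j},x_{b_j})$. A probability measure satisfies Definition~\ref{def:global} exactly when it is invariant under every $T_j$.

We have $(u,v)\in X^\alpha(\Omega)$ if and only if $v\in X^\beta(\Omega_u)$, so $L(u,\cdot)$ is carried by $X^\beta(\Omega_u)$ for almost every $u$. For $j\ge2$, the domain $D_j$ is the same whether it is computed from $(u,v)$ in $\Omega$ or from $v$ in $\Omega_u$. Thus $T_j$ keeps $u$ fixed and acts on $v$ by the corresponding kernel $T_j^u$ of the polygon $\Omega_u$. It follows that $u\mapsto L(u,\cdot)T_j^u$ is a regular conditional law of $\zeta$ given $\xi$ under $\QQ T_j=\QQ$. Hence $L(u,\cdot)T_j^u=L(u,\cdot)$ for almost every $u$ and all $j\ge2$, as required.
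\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence is Proposition~\ref{prop:existence}. We prove uniqueness by induction on $N$, for all polygons and link patterns at once. For $N=1$, Definition~\ref{def:global} prescribes the law.

Let $N\ge2$, and let $\QQ$ and $\QQ'$ be global $N$-$\SLE_\kappa$ measures associated to $\alpha$. Their average $\overline{\QQ}=\frac12(\QQ+\QQ')$ is one too, being invariant under every $T_j$. Let $L$ and $L_{\QQ}$ be regular conditional laws of $\zeta$ given $\xi$ under $\overline{\QQ}$ and $\QQ$, respectively. Since $\QQ\le2\overline{\QQ}$, Lemma~\ref{lem:cascade} shows that for $\QQ$-almost every value $u$ of $\xi$, both $L(u,\cdot)$ and $L_{\QQ}(u,\cdot)$ are global $(N-1)$-$\SLE_\kappa$ measures in $\Omega_u$ associated to $\beta$. By the induction hypothesis, they are equal. So $L$ is a conditional law of $\zeta$ given $\xi$ under $\QQ$, and likewise under $\QQ'$.

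By Definition~\ref{def:global}, $K$ is a conditional law of $\xi$ given $\zeta$ under both measures. Lemmas~\ref{lem:pair} and~\ref{lem:overlap} now give $\QQ=\QQ'$.
\end{proof}

\end{document}
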